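\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\W}{\mathcal{W}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}

\title{\textbf{Finiteness of spectral networks for polynomial cubic differentials}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine when the spectral network of a polynomial cubic differential has
finitely many trajectories. In every degree and at every phase, this happens
exactly when the phase is badly approximable by the phases of finite webs. With
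at most five zeros every network is finite, and we classify the degenerations:
there are at most $12$ for four zeros and $40$ for five, and both bounds are
sharp. With six zeros, the network is infinite if and only if the core is a
regular hexagon and the phase is irrational with respect to its sides. In every
degree at least seven, an isoperimetric inequality defines an open set of
differentials whose networks are infinite at all but countably many phases.
These results extend those of Kidwai and Tahar for degree at most three.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $\varphi=P(x)dx^3$ with $P$ a polynomial of degree $d$. For each phase
$\vartheta\in\R/\frac{\pi}{3}\Z$, the \emph{spectral network}
$\W_\vartheta(\varphi)$ of Gaiotto, Moore and Neitzke \cite{GMN} is built by
iteration. One first draws the trajectories of slope $\vartheta$ that leave the
zeros of $\varphi$. Whenever two trajectories cross at an angle
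$\frac{2\pi}{3}$, a new one is born along their bisector. The network is
\emph{finite} if it has finitely many trajectories, and \emph{degenerate} if two
of them overlap with opposite orientations. Degenerations correspond to BPS
states of the Argyres--Douglas theory of type $(A_2,A_{d-1})$.

Kidwai and Tahar \cite{KT} proved that all births take place in a compact set,
the spectral core, and they determined the degenerations for $d\leq3$. They
left open the cases $d=4,5$, and asked for conditions under which the network is
finite in higher degree. In this paper we give a necessary and sufficient
condition for finiteness, classify the degenerations for $d=4,5$, and show that
the behaviour changes twice, at $d=6$ and at $d=7$.

\subsection{Motivation and earlier work}

\paragraph{Finiteness.}
Neitzke \cite{N} used these networks in a conjectural description of harmonic
maps, and pointed out that nothing in the construction makes them finite.
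Kuwagaki \cite{Ku} and Casals and Nho \cite{CN} have general existence results,
in which the trajectories are controlled below each energy level. For the
non-polynomial $T_3$ differential, Kidwai and Tahar \cite{KT2} proved that the
network is finite at rational phases and dense at the others. A single
trajectory is already dense in that example. In the polynomial case every step
of the iteration is finite, so the only question is whether the births stop.

\paragraph{Cluster algebras and stability conditions.}
The networks of degree $d$ are expected to reflect the cluster structure on
$\mathrm{Gr}(3,d+3)$, which has finite type $D_4,E_6,E_8$ for $d=3,4,5$ and
infinite type for $d\geq6$ \cite{N,Sc}. Haiden, Katzarkov and Simpson \cite{HKS}
constructed recursively an infinite family of finite webs in a regular hexagon,
representing the semistable objects of a category of type $A_5\otimes A_2$. Our
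results agree with this picture, but the proofs use only flat geometry.

\subsection{Main results}

A \emph{web} is a trivalent tree mapped to the surface with straight edges,
angles $\frac{2\pi}{3}$ at the vertices, and leaves at zeros of $\varphi$
(Definition \ref{def:web}). Those zeros are its \emph{endpoints}. Edges may
cross or overlap, and many leaves may share an endpoint. We write $N(T)$ for the
number of leaves of a web $T$, and $\vartheta(T)\in\R/\frac{\pi}{3}\Z$ for the
common slope of its edges. The double trajectories of $\W_\vartheta(\varphi)$
form the union of the webs of phase $\vartheta$. Let $\|\cdot\|$ be the distance
to $0$ in $\R/\frac{\pi}{3}\Z$.

\begin{theorem}\label{thm:criterion}
Let $\varphi$ be any polynomial cubic differential and $\vartheta$ any phase.
\begin{enumerate}[a)]
\item The network $\W_\vartheta(\varphi)$ is finite if and only if there is
$c>0$ such that
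\begin{equation}\label{eq:dioph}
\|\vartheta(T)-\vartheta\|>\frac{c}{N(T)}
\quad\text{for every web $T$ with }\vartheta(T)\neq\vartheta .
\end{equation}
\item The following are equivalent:
\begin{enumerate}[i)]
\item $\W_\vartheta(\varphi)$ is finite and nondegenerate;
\item $\W_{\vartheta'}(\varphi)$ is nondegenerate for all $\vartheta'$ in a
neighbourhood of $\vartheta$;
\item $\W_\vartheta(\psi)$ is nondegenerate for all $\psi$ in a neighbourhood of
$\varphi$ in its stratum.
\end{enumerate}
\end{enumerate}
\end{theorem}

Here a stratum is obtained by fixing the multiplicities of the zeros. The second
result extends the bounds on saddle connections and tripods of
\cite[Corollaries 5.3 and 5.5]{KT}. A \emph{fan} is a web formed by a pentagon
with an angle $\frac{\pi}{3}$ at a zero and four angles $\frac{2\pi}{3}$,
together with four edges joining these four corners to four other zeros.

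\begin{theorem}\label{thm:webs}
Let $E$ be a set of $m\leq5$ zeros of a polynomial cubic differential. Every web
with set of endpoints $E$ is an embedded tree with $m$ leaves, or a fan. Over
all phases together, the number of such webs is at most $1,1,2,10$ for
$m=2,3,4,5$ respectively.
\end{theorem}

\begin{theorem}\label{thm:main}
Let $\varphi$ be a polynomial cubic differential with $n$ distinct zeros.
\begin{enumerate}[a)]
\item If $n\leq5$, then $\W_\vartheta(\varphi)$ is finite for every $\vartheta$.
The total number of webs is at most $1,4,12,40$ for $n=2,3,4,5$, with equality
for $(x^n-1)dx^3$.
\item If $n=6$, then $\W_\vartheta(\varphi)$ is infinite if and only if the core
of $\varphi$ is a regular Euclidean hexagon with the zeros as vertices and
$\tan(\vartheta-\vartheta_0)\notin\sqrt3\,\Q\cup\{\infty\}$, where $\vartheta_0$
is the slope of a side. For simple zeros, the condition on the core means that
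$\varphi=\alpha(x^6-1)dx^3$ in some affine coordinate.
\item Suppose that the zeros are simple and that the core is a strictly convex
Euclidean polygon with the zeros as vertices. If its side lengths $\ell_j$
satisfy
\begin{equation}\label{eq:iso}
\sum_j\ell_j^2<\frac{4}{\sqrt3}\operatorname{Area}(\mathrm{Core}(\varphi)),
\end{equation}
then the degenerate phases form a countable dense set, and
$\W_\vartheta(\varphi)$ is infinite at every other phase. For each $d\geq7$ this
applies to a neighbourhood of $(x^d-1)dx^3$.
\end{enumerate}
\end{theorem}

A web has six canonical lifts to the spectral cover. The bounds $4,12,40$ thus
give $24,72,240$ lifts, which are the numbers of roots of $D_4,E_6,E_8$.

We use the definition of spectral network of \cite{N,KT,KT2}, in which no
trajectory is removed by a cancellation of soliton data. The statements about
infinite networks refer to this definition. We do not compute BPS invariants,
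and we do not describe the chambers for $d=4,5$.

Several ingredients have antecedents. Viewing a network as a union of trees that
deform with the phase is an idea used in \cite{Ku}. The length formula
\eqref{eq:maxwell} and the convexity argument of Lemma \ref{lem:unique} are
classical for Steiner trees \cite{GP}. Lemma \ref{lem:extract} adapts the
breathing of loops in honeycombs of Knutson and Tao \cite{KnT}. Proposition
\ref{prop:quadratic} is a relative of a quadratic identity of Bercovici, Li and
Timotin \cite{BLT} for rigid tree measures in a triangle.

\section{Flat geometry and webs}

\subsection{Flat structure}

Let $X$ be the plane with the flat metric of $\varphi$. A zero of order $k$ has
cone angle $2\pi+\frac{2\pi k}{3}$, so $X$ is a complete CAT(0) space. We use
the following consequences \cite{BH}. A locally shortest path is the unique
shortest path between its ends, and it extends to a complete geodesic. The
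distance between two geodesics and the distance to a closed convex set are
convex functions. The angles of a triangle add up to at most $\pi$.

For a disk with geodesic sides and interior angles $\sigma_v\frac{\pi}{3}$,
whose interior contains zeros of total order $k$, the Gauss--Bonnet formula
reads
\begin{equation}\label{eq:GB}
\sum_v(3-\sigma_v)=6+2k .
\end{equation}

The \emph{core} is the convex hull of the zeros. It is compact and bounded by
finitely many saddle connections \cite[Proposition 2.6]{KT}. We also use the
following form of \cite[Theorem 1.1]{KT}.

\begin{theorem}[Kidwai--Tahar]\label{thm:KT}
The starting points of the trajectories of $\W_\vartheta(\varphi)$ lie in a
compact subset of $X$.
\end{theorem}

All our statements are trivial for $n\leq1$. We assume $n\geq2$ and let $2r_0$
be the least distance between two zeros. Put $\zeta=e^{i\pi/3}$. A \emph{flat
coordinate} is a primitive of $\varphi^{1/3}$ multiplied by a power of $\zeta$.
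The \emph{real} directions are the powers of $\zeta$ in a flat coordinate. Since
$\W_\vartheta(\varphi)=\W_0(e^{-3i\vartheta}\varphi)$, we can always move a
given phase to $0$.

If trajectories with unit directions $u,v$ cross at angle $\frac{2\pi}{3}$,
their child has direction $u+v$. The directions at angle $\frac{2\pi}{3}$ from
$u+v$ are $-u$ and $-v$, and the corresponding sums are $v$ and $u$. Hence a
birth at the starting point of a parent only repeats part of an existing
trajectory. We disregard such births, which affects neither the oriented
support of the network nor its finiteness.

\subsection{Webs and rooted trees}

\begin{definition}\label{def:web}
A \emph{net} of phase $\vartheta$ is a nonempty finite graph, with univalent
vertices (\emph{leaves}) and trivalent vertices (\emph{forks}), together with a
map to $X$ such that:
\begin{itemize}
\item each edge is a straight segment of positive length and of slope
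$\vartheta$ modulo $\frac{\pi}{3}$;
\item the three edges at a fork make angles $\frac{2\pi}{3}$;
\item the leaves, and no other points, are sent to zeros.
\end{itemize}
A \emph{web} is a net whose graph is a tree. A \emph{rooted tree} is defined
like a web, except that one univalent vertex, the \emph{root}, is sent to a
regular point and is not counted as a leaf. These objects are called
\emph{real} if their phase is $0$.
\end{definition}

We write $|T|$ for the total length of $T$. The edges of a rooted tree are
oriented towards the root. Its \emph{trajectory} is the root edge, prolonged
until it meets a zero, or forever. By induction on the steps of the
construction, the trajectories of $\W_\vartheta(\varphi)$ are exactly those of
the rooted trees of phase $\vartheta$.

If the trajectory of a tree with $N$ leaves ends at a zero, we get a web with
$N+1$ leaves. If the trajectories of trees with $N$ and $N'$ leaves overlap with
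opposite orientations, we get a web with $N+N'$ leaves. Conversely, cutting an
edge of a web gives two rooted trees. So the double trajectories form the union
of the webs of phase $\vartheta$; compare \cite[Section 2]{KT2}.

Consider a finite graph in $X$ with real edges and positive integer weights. It
is \emph{balanced} at a regular point if the weighted outgoing unit vectors add
up to zero. For weights $w_j$ in the directions $\zeta^j$, this says
\[
w_0-w_3=w_2-w_5=w_4-w_1=:\tau .
\]
Near such a point the graph is a superposition of straight segments and $|\tau|$
forks. In particular, a nonempty graph balanced at all regular points is the
image of a net with $\sum|\tau|$ forks.

\begin{lemma}\label{lem:length}
\begin{enumerate}[a)]
\item A connected graph whose points outside a nonempty finite subset $E$ are
regular and balanced lies in the convex hull of $E$.
\item There is a constant $C$ such that $r_0N(T)\leq|T|\leq CN(T)$ for every
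web. A rooted tree with $N$ leaves has length at least $r_0(N-1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
a) A balanced point is a barycentre of nearby points on all its edges. So if
the distance to the convex hull had a positive maximum on the graph, the set
where it is attained would be open and closed. This is impossible.

b) A web has $2N-3$ edges, and by a) each is a geodesic in the core. This gives
the upper bound. Let $\rho$ be the distance to a zero carrying $N_z$ leaves. It
is convex on edges, has derivative $1$ at these leaves, and its derivatives at a
fork add up to zero where $\rho<r_0$. For almost every $r<r_0$, the outward
derivatives at the points with $\rho=r$, and at the root if it has $\rho<r$,
therefore add up to at least $N_z$. Each of them is at most $1$. So the open
ball of radius $r_0$ contains length at least $r_0N_z$, or $r_0(N_z-1)$ if it
contains the root. These balls are disjoint.
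\end{proof}

\begin{lemma}\label{lem:unique}
A web, including its phase, is determined by its abstract tree and the images of
its leaves. In particular, only finitely many webs have a given number of
leaves.
\end{lemma}

\begin{proof}
Given two such webs, move each fork at constant speed along the geodesic between
its two positions. Each edge length is a convex function of time. By the angle
condition, the total length has derivative zero at both ends of the motion.
Hence it is constant, and each edge length is affine. At the start of the motion
the edges are Euclidean segments, so each must stay parallel to itself. A fork
with two stationary neighbours is therefore stationary. If some forks move, they
span a finite forest, and an extremal vertex of this forest gives a
contradiction.
\end{proof}

We shall twice use the following \emph{sliding rule}. Suppose that a path turns
from direction $u$ to direction $\zeta^{\pm1}u$ on a fixed line of direction
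$\zeta^{\pm2}u$. If the incoming segment is translated by $\delta$ to its left,
then the corner moves by $\pm2\delta/\sqrt3$ along the line, and the outgoing
segment is also translated by $\delta$ to its left.

\begin{lemma}\label{lem:extract}
If there is a real net, then there is a real web.
\end{lemma}

\begin{proof}
Choose a connected real net with the fewest forks and, among these, the least
first Betti number. Suppose that it has a cycle. The cycle contains a fork,
since $X$ has no closed geodesic. Translate all edges of the cycle by $\delta$
to the left, letting each of its forks slide along the line of the third edge.
The total length is constant, by the angle condition. Nets lie in the compact
core, so there is a first $\delta>0$ at which an edge collapses or the cycle
meets a zero. The limit is a nonempty graph balanced at all regular points.

Adjacent forks contribute opposite signs to $\tau$. So if two adjacent forks
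have merged, or if a fork has reached a zero, the limit is the image of a net
with fewer forks. Otherwise we cut the cycle at the zeros that it meets, which
lowers the Betti number. Both cases contradict minimality.
\end{proof}

\subsection{Deformations}

\begin{lemma}\label{lem:persist}
Let $(\varphi_t)_{t\in I}$ be a path in a stratum, and let $S$ be a real rooted
tree of $\varphi_{t_0}$ with $N$ leaves. Suppose that for $t\neq t_0$ the
differential $\varphi_t$ has no real web with at most $N+1$ leaves. Then $S$
extends to a continuous family of real rooted trees over $I$, with root edge of
constant length. For $t\neq t_0$ their trajectories do not end at a zero.
\end{lemma}

\begin{proof}
The last claim follows from the hypothesis. The first is clear for $N=1$. For
$N>1$, the two subtrees at the last fork extend over $I$ by induction. Their
trajectories $w_1,w_2$ cross transversally, so the crossing persists on a
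relatively open interval containing $t_0$.

Suppose that the maximal such interval has an end $t_1\in I$ which it does not
contain. The distances $\ell_1,\ell_2$ from the starting points to the crossing
are real linear functions of a period between these starting points, so they
converge as $t\to t_1$. One of the limits is zero, say that of $\ell_1$.

If $w_1$ starts at a zero, then $w_2$ cannot end there, so it starts there. This
is impossible, as two geodesics from one point do not cross. If $w_1$ starts at
a fork, one of its parents has the direction opposite to $w_2$. This parent
overlaps $w_2$ at time $t_1$, giving a web with at most $N$ leaves. This is
again a contradiction.
\end{proof}

Now fix $\varphi$ and vary the phase. Let $x$ be a point on an edge of a rooted
tree of phase $\vartheta$, and let $L$ be the length of the subtree with root
$x$. Continue a flat coordinate along the tree, chosen so that this edge has
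direction $e^{i\vartheta}$. Let the leaves of the subtree have coordinates $p_j$
and directions $\epsilon_je^{i\vartheta}$. When we add the lengths of the edges,
the terms at the forks cancel. We obtain the first formula below, and in the
same way the second for a web:
\begin{equation}\label{eq:maxwell}
e^{i\vartheta}L=x-\sum_j\bar\epsilon_jp_j ,
\qquad
e^{i\vartheta}|T|=-\sum_j\bar\epsilon_jp_j .
\end{equation}
In a continuous family the differences of the $p_j$ are periods along homotopic
paths, so we can keep the $p_j$ constant. Differentiating gives
$\im(e^{-i\vartheta}\,dx/d\vartheta)=L$. Thus \emph{an edge moves to its left
with normal speed $L$}. Consequently, a fork with outgoing direction $u$ has
velocity
\begin{equation}\label{eq:velocity}
\tfrac{2}{\sqrt3}\left(L_2\,\zeta u+L_1\,\zeta^2u\right),
\end{equation}
where $L_1,L_2$ are the lengths of the subtrees arriving in the directions
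$\zeta u,\zeta^{-1}u$.

\begin{lemma}\label{lem:limit}
Consider rooted trees with bounded length and number of leaves, whose phases
tend to $0$. Suppose that their roots tend to a regular point $x$, and the
directions at the roots tend to $u$. Then a trajectory of $\W_0(\varphi)$ starts
at $x$ or passes through $x$ in the direction $u$.
\end{lemma}

\begin{proof}
We use induction on the number of leaves. Along a subsequence, the root edges
converge to a geodesic $[v,x]$, possibly a point. If it contains a zero, then
$x$ lies on the critical trajectory leaving the last such zero. Otherwise $v$ is
a regular limit of forks. The induction hypothesis applies to both subtrees at
these forks. So the network leaves $v$ in the sum of their limiting directions,
and continues along $[v,x]$.
\end{proof}

\section{Finiteness of spectral networks}

In this section we prove Theorem \ref{thm:criterion}, taking $\vartheta=0$ and
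writing $\W=\W_0(\varphi)$. Near a zero $z$, the \emph{moment} of a trajectory
is $\im(\bar ux)$, where $x$ is a point on it and $u$ is its direction, in a
flat coordinate centred at $z$. The moment is constant along the trajectory in
the closed ball of radius $r_0$ about $z$. Up to sign, it is the distance from
$z$ to the supporting line.

\subsection{Well approximable phases}

\begin{proposition}\label{prop:necessary}
If \eqref{eq:dioph} fails for every $c>0$, then $\W$ is infinite.
\end{proposition}

\begin{proof}
Take a web $T$ with $N$ leaves and phase $\vartheta_1\neq0$, with
$N|\vartheta_1|$ as small as we wish. Say $\vartheta_1>0$, the other case being
symmetric. By Lemma \ref{lem:unique}, after replacing $T$ we may assume that no
web with at most $N$ leaves has phase in $(0,\vartheta_1)$. By Lemma
\ref{lem:length}, $|T|\vartheta_1$ is small as well.

Choose a leaf of $T$, at a zero $z$, and remove from its edge a final segment
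shorter than $r_0/2$. By Lemma \ref{lem:persist}, the resulting rooted tree
deforms over $(0,\vartheta_1]$. As long as its root $x$ stays within $r_0$ of
$z$, formula \eqref{eq:maxwell} gives
\[
e^{i\vartheta}L-x=e^{i\vartheta_1}|T|
\]
in a coordinate centred at $z$. Hence $L\leq2|T|$, and by \eqref{eq:velocity}
the root has speed at most $4|T|$. So it does stay within $r_0$ of $z$, provided
$4|T|\vartheta_1<r_0/2$.

The moment at the root is $-|T|\sin(\vartheta_1-\vartheta)$. Its limit at
$\vartheta=0$ is nonzero, so the root tends to a regular point. By Lemma
\ref{lem:limit}, $\W$ has a trajectory of moment $-|T|\sin\vartheta_1$ near $z$.
Thus $\W$ has arbitrarily small nonzero moments. A finite network has only
finitely many moments, because the balls are convex.
\end{proof}

\subsection{Badly approximable phases}

Assume now that \eqref{eq:dioph} holds with some $c<1$, and put $\eta=cr_0/3$.

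\begin{lemma}\label{lem:edges}
In a real rooted tree, every edge entering a fork has length at least $\eta$.
\end{lemma}

\begin{proof}
Let $e$ be an edge of length $\ell<r_0$ from a vertex $w$ to a fork $v$. Up to
reflection, $e$ has direction $\zeta$ and the other edge entering $v$ has
direction $-1$. Let $S'$ be the subtree that ends with this other edge. If $w$
is a fork, let $S''$ be the subtree arriving at $w$ in the direction $1$. Let
$N$ be the total number of leaves of $S'$ and $S''$. If $w$ is a leaf, we count
it in place of $S''$, with length zero.

By Lemma \ref{lem:persist}, $S'$ and $S''$ deform over $0\leq\vartheta\leq c/N$.
Keep the segment $e$ fixed, and place their roots where their trajectories cross
$e$. Both trajectories move to their left. So the two roots move towards each
other along $e$, with speeds at least the lengths $L',L''$ of the two trees. By
\eqref{eq:velocity}, the starting points of the two trajectories do not approach
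the line of $e$ in the developed picture. Hence each crossing persists as long
as it stays on $e$.

The roots cannot meet, since this would give a web with $N$ leaves and phase in
$(0,c/N]$. For the same reason, if $w$ is a leaf, the root of $S'$ cannot reach
$w$. Therefore $\ell\geq\frac cN\min(L'+L'')$.

Lemma \ref{lem:length} gives $L'+L''\geq r_0(N-2)$. If $N=2$, the two leaves lie
at distinct zeros, because $X$ has no geodesic bigon and no triangle with two
obtuse angles. Then $L'+L''\geq2r_0-\ell>r_0$. In all cases
$L'+L''\geq r_0N/3$, and so $\ell\geq\eta$.
\end{proof}

\begin{lemma}\label{lem:clear}
In a real rooted tree, forks lie at distance at least $\eta/2$ from the zeros,
and edges between forks lie at distance at least $\eta/4$ from the zeros.
\end{lemma}

\begin{proof}
A real line of small moment $\mu\neq0$ about $z$ crosses a critical trajectory
of $z$ at angle $\frac{2\pi}{3}$. The crossing point $q$ is at distance
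$2|\mu|/\sqrt3$ from $z$, and lies $|\mu|/\sqrt3$ before the point of the line
closest to $z$. If $|\mu|<\eta/2$, no trajectory of $\W$ on this line starts
before $q$. Otherwise there would be a fork at $q$ with an edge shorter than
$\eta$.

Suppose that a fork is at distance less than $\eta/2$ from $z$. One of its
incoming edges has $0<|\mu|<\eta/2$. This edge has length at least $\eta$, so it
starts before $q$, a contradiction. Suppose next that an edge between forks
comes closer than $\eta/4$ to $z$. Then $0<|\mu|<\eta/4$. The edge crosses the
whole ball of radius $\eta/2$, so it contains $q$ in its interior, again a
contradiction.
\end{proof}

\begin{proposition}\label{prop:sufficient}
If \eqref{eq:dioph} holds, then $\W$ is finite.
\end{proposition}

\begin{proof}
Let $w,w'$ be trajectories of $\W$ born at forks. Call $w'$ a
\emph{$\delta$-neighbour} of $w$, where $|\delta|<\eta/10$, if it starts within
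$\eta/8$ of the start of $w$, has the same direction, and lies at signed
distance $\delta$ to the left of $w$. Suppose that $w$ has a child with a
trajectory $y$. By Lemma \ref{lem:clear}, the $\eta/4$-neighbourhood of $w$ up
to this crossing is Euclidean. By Lemma \ref{lem:edges} and the sliding rule,
$w'$ also has a child with $y$, and this child is a $\delta$-neighbour of the
first.

Suppose that $\W$ is infinite. Two geodesics cross at most once, so each step of
the construction is finite. Hence there are arbitrarily long chains of distinct
trajectories born at forks, each a parent of the next. By Theorem \ref{thm:KT}
and Lemma \ref{lem:clear}, the trajectories born at forks can be divided into a
finite number $K$ of classes of mutual neighbours.

If $\delta=0$ for all pairs of a chain that belong to the same class, then the
chain lies on at most $K$ oriented lines. Each member after the first is
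determined by its line and that of its predecessor, so the chain has at most
$K^2+1$ members. Consequently there is a chain $w_0,\dots,w_k$ in which $w_k$ is
a $\delta$-neighbour of $w_0$ with $\delta\neq0$.

Let $y_j$ be the other parent of $w_j$ for $1\leq j\leq k$, and put
$y_{j+k}=y_j$. By the first paragraph the chain continues indefinitely, with
$w_j$ the child of $w_{j-1}$ and $y_j$, and with $w_{j+k}$ a $\delta$-neighbour
of $w_j$. The starting points of $w_1,w_{k+1},w_{2k+1},\dots$ then form an
arithmetic progression of step $2|\delta|/\sqrt3$ on the geodesic $y_1$. This
contradicts Theorem \ref{thm:KT}.
\end{proof}

This completes the proof of Theorem \ref{thm:criterion}a.

\subsection{Nondegenerate networks}

\begin{proof}[Proof of Theorem \ref{thm:criterion}b]
Clearly iii) implies ii), and ii) implies i) by Proposition
\ref{prop:sufficient}. Assume i).

The real rooted trees have a bounded number of leaves. Otherwise some path from
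a leaf to the root would contain two forks with the same image and the same
outgoing direction. The part of the path between them, with its side branches,
would close up to a net. By Lemma \ref{lem:extract}, $\W$ would be degenerate.
Let $M$ be a bound.

There is a path-connected neighbourhood $U$ of $\varphi$ in which no
differential has a real web with at most $2M+1$ leaves. Otherwise a sequence of
such webs would converge to a union of real segments of $\varphi$, of positive
length and balanced at all regular points. This contradicts Lemma
\ref{lem:extract} in the same way.

A real web of $\psi\in U$ thus has more than $2M+1$ leaves. Cut off a leaf and
pass repeatedly to the larger subtree at the last fork. We reach a rooted tree
with $N$ leaves, where $M<N\leq2M$. Lemma \ref{lem:persist} deforms it to a real
rooted tree of $\varphi$, contrary to the choice of $M$.
\end{proof}

\section{Webs with few endpoints}

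Throughout this section $T$ is a web with at least three leaves and with $m$
endpoints, where \emph{either $m\leq5$ or $m=n=6$}. After a rotation we take it
to be real. Angles are measured in units of $\frac{\pi}{3}$.

\subsection{The outer boundary}

Let $G$ be the image of $T$. Its vertices are the endpoints and the regular
points where it is not locally a segment. At a regular vertex, consecutive edges
make an angle of $1$ or $2$. No edge joins two zeros, since such an edge would
be all of $T$. Removing an endpoint does not disconnect $G$, since its preimages
are leaves. The \emph{outer face} is the unbounded component of $X\setminus G$.

\begin{lemma}\label{lem:outer}
Every zero of $\varphi$ lies in the closure of the outer face. Each endpoint $z$
has exactly one corner in the outer face. The complementary angle $\sigma_z$ is
at most $3$, and at most $1$ if $m\leq5$.
\end{lemma}

\begin{proof}
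Two outer corners at $z$ would make $G\setminus\{z\}$ disconnected. The
complement of the outer face is a tree-like union of edges and closed disks. Let
$K$ be one of these disks, with interior angles $\sigma_v$. For a vertex
$v\in\partial K$, let $B_v$ be the part of $G$ outside $K$ that is attached at
$v$, and let $t_v$ be the number of endpoints in it. The sets $B_v$ are
disjoint, and $B_v$ is empty if $v$ is a zero.

Let $v$ be regular. By Lemma \ref{lem:length}a, $B_v$ is empty if $t_v=0$ and is
a single edge if $t_v=1$. So $\sigma_v\geq4$ if $t_v=0$, and $\sigma_v\geq2$ if
$t_v=1$. In every case $3-\sigma_v\leq t_v$.

Suppose that $\partial K$ contains $b\geq1$ zeros. They divide it into $b$ open
arcs, each containing a vertex. We claim that on an arc with $\sum t_v\leq1$ we
have $\sum(3-\sigma_v)\leq\sum t_v-1$. The only possible exception is an arc
with a single vertex $v$, where $t_v=1$ and $\sigma_v=2$. In that case the
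straight continuations of the two boundary edges at $v$ are absent from $G$. So
$T$ has a fork above $v$, and its three edges go directly to zeros. Then $T$ is
a tripod and $K$ does not exist. This proves the claim.

Let $g$ be the number of arcs with $\sum t_v\geq2$, with $g=0$ if $b=0$. Let
$m_K=b+\sum_vt_v$, the number of endpoints outside the interior of $K$. Since
$g\leq b$ and $2g\leq\sum t_v$, we have $3g\leq m_K$. If the zeros inside $K$
have total order $k$, then \eqref{eq:GB} gives
\[
6+2k+\sum_{\text{zeros }z\in\partial K}(\sigma_z-1)
\;\leq\;m_K+g\;\leq\;m_K+\lfloor m_K/3\rfloor .
\]
If $m_K\leq5$, the right side is at most $6$, so $k=0$ and all $\sigma_z=1$.
Otherwise $m_K=n=6$, so that $k=0$ and $\sigma_z\leq3$. Finally, an endpoint
lying on no disk has $\sigma_z=0$.
\end{proof}

List the endpoints $z_j$, $j\in\Z/m$, counterclockwise along the outer boundary,
and write $\sigma_j=\sigma_{z_j}$. Between $z_j$ and $z_{j+1}$ the outer
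boundary turns right at every vertex. Let $c_j\geq1$ be its total turning.
Applying \eqref{eq:GB} to a thin neighbourhood of the complement of the outer
face gives
\begin{equation}\label{eq:turning}
\sum_j(3-\sigma_j-c_j)=6 .
\end{equation}

\subsection{A quadratic inequality}

For $s=(s_0,\dots,s_{m-1})\in\C^m$ with $\sum s_j=0$, put
\[
A(s)=\frac{2}{\sqrt3}\sum_{j<k}\im(\bar s_js_k),
\qquad
Q(s)=\sum_j|s_j|^2-A(s).
\]
Thus $A(s)$ is the signed area of the closed polygon with sides $s_j$, in units
of the equilateral triangle of side $1$. The Hermitian form $Q$ is invariant
under cyclic shifts. Its eigenvectors are therefore $(e^{2\pi ijk/m})_j$, and
the area of a regular star polygon gives the eigenvalues
\begin{equation}\label{eq:eigen}
\kappa_k=1-\frac{1}{\sqrt3}\cot\frac{\pi k}{m},\qquad 1\leq k\leq m-1 .
\end{equation}
So $Q$ is positive definite for $m\leq5$. For $m=6$ it is positive semidefinite,
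with kernel spanned by $h=(\zeta^j)_j$.

By Lemma \ref{lem:outer}, we can join all zeros to infinity by disjoint arcs in
the outer face. Fix a flat coordinate on the complement of these arcs, and let
$p_j$ be its value at $z_j$. Let $u_j\in\Z[\zeta]$ be the sum of the unit
vectors along which $T$ leaves $z_j$. Balancing gives $\sum u_j=0$. By
\eqref{eq:maxwell} we have $|T|=-\sum\bar u_jp_j$, so $u\neq0$.

Let $a_{j,0},\dots,a_{j,\sigma_j}$ be the numbers of leaves at $z_j$ in the
successive directions, and let $a_{j,i}=0$ for other $i$. Above a regular vertex
$v$ of $G$, let there be $f$ and $f'$ forks of the two possible shapes, and
$l_1,l_2,l_3$ straight \emph{passes} in the three directions. Put
\[
\nu_v=2ff'+l_1l_2+l_2l_3+l_3l_1 .
\]

\begin{proposition}\label{prop:quadratic}
The number $Q(u)$ is an even integer, and
\begin{equation}\label{eq:quadratic}
Q(u)+2\sum_{j,i}a_{j,i}(a_{j,i+2}+a_{j,i+3})+2\sum_v\nu_v\leq2 .
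\end{equation}
If $Q(u)=2$ and all $a_{j,i}\leq1$, then $T$ is embedded away from its leaves.
\end{proposition}

\begin{proof}
The weighted outgoing vectors at $v$, taken counterclockwise, form a convex
polygon. With $l=l_1+l_2+l_3$, its area is
\[
A_v=(f+2f'+l)^2-\sum_i(f'+l_i)^2=f^2+f'^2+2(f+f')l+2\nu_v .
\]
By balancing, we can assign a vector to each region of the cut plane minus $G$,
so that the jump across an edge from right to left is its weighted direction.
The vectors around $v$ are the vertices of the polygon above. In the shoelace
formula for $\sum A_v$, the terms of edges between regular vertices cancel.

What remains is the area of a closed path formed by the weighted edges at
$z_0,z_1,\dots$, taken clockwise at each $z_j$. Comparing it with the polygon
with sides $u_j$, and using $\sigma_j\leq3$, we get
\[
\sum_vA_v=A(u)-\sum_{j,i}a_{j,i}(a_{j,i+1}+a_{j,i+2}).
\]
Also $|u_j|^2=\sum_ia_{j,i}(a_{j,i}+a_{j,i+1}-a_{j,i+2}-2a_{j,i+3})$. Put
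$F=\sum_v(f^2+f'^2)$ and $M=\sum_v2(f+f')l$. These three formulas show that the
left side of \eqref{eq:quadratic} equals $\sum a_{j,i}^2-F-M$.

Subdivide $T$ at the preimages of the vertices of $G$. Let $Y\subset T\times T$
be the graph formed by the ordered pairs of edges with the same image. Its
trivalent vertices are the $F$ pairs of forks of the same shape. Its univalent
vertices are the $\sum a_{j,i}^2$ pairs of leaves, and the $M$ \emph{mixed}
pairs of a fork and a pass. All other vertices are bivalent. Hence
$2\chi(Y)=\sum a_{j,i}^2+M-F$, and the left side of \eqref{eq:quadratic} equals
$2\chi(Y)-2M$.

A component of $Y$ with no mixed vertex covers $T$ under both projections. It is
therefore the graph of an automorphism of $T$ that commutes with the map to $X$.
Such an automorphism fixes a point, because $T$ is a finite tree. It is then the
identity, because the map to $X$ is locally injective. So $Y$ has at most $M+1$
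components, and $\chi(Y)\leq M+1$. This proves the inequality and the parity
claim.

If $Q(u)=2$, then all $\nu_v$ vanish, and every component other than the
diagonal is a tree with exactly one mixed vertex. Another end of that tree is a
pair of distinct leaves with the same direction at the same zero. If all
$a_{j,i}\leq1$, there is no such pair. Then $Y$ is the diagonal, and $T$ has
neither overlaps nor crossings.
\end{proof}

\subsection{The cyclic order of the endpoints}

\begin{lemma}\label{lem:order}
Suppose that $\sigma_j+c_{j-1}+c_j\leq4$ for all $j$. Then the endpoints can be
joined to infinity by disjoint arcs that meet their convex hull $H$ only at the
endpoints. Consequently, all webs with these endpoints give them the same cyclic
order.
\end{lemma}

\begin{proof}
The outer corner at $z_j$ has angle at least $8-\sigma_j$. Remove from it an
angle $c_j$ next to the boundary path going to $z_{j+1}$, and an angle $c_{j-1}$
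on the other side. A sector of angle at least $4$ remains. We claim that a
geodesic leaving $z_j$ in this sector never meets $G$ again.

Otherwise, up to its first return, it cuts a bounded disk from the outer face,
say on the side of $z_{j+1}$. Consider the sum \eqref{eq:GB} for this disk. The
corner at $z_j$ contributes at most $3-c_j$, and the boundary path after it at
most $c_j$. Each further endpoint $z_i$, together with the path after it,
contributes at most $\sigma_i-5+c_i<0$. The point of return contributes less
than $3$, and zeros on the geodesic contribute at most $0$. The total is less
than $6$, which proves the claim.

Two geodesic rays in this sector at angle $3$ form a complete geodesic, which
meets $G$ only at $z_j$. It divides $X$ into two closed convex sets. The one on
the side of the larger angle contains $G$, and hence $H$. So $z_j$ is accessible
from $X\setminus H$. This open set is connected, since each of its points can be
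joined to infinity by prolonging a geodesic from a point of $H$. The required
arcs therefore exist. Any web with the same endpoints lies in $H$, so its cyclic
order is that of the arcs at infinity.
\end{proof}

\subsection{At most five endpoints}

\begin{proof}[Proof of Theorem \ref{thm:webs}]
For $m=2$ the web lies in a geodesic, so it is the unique saddle connection. Let
$3\leq m\leq5$. Since $Q$ is positive definite, Proposition
\ref{prop:quadratic} gives $Q(u)=2$. By \eqref{eq:eigen} and the Cauchy--Schwarz
inequality,
\[
|u_j|^2\leq\frac{Q(u)}{m}\sum_{k=1}^{m-1}\frac1{\kappa_k}
=\tfrac32,\ 2,\ 3\qquad\text{for } m=3,\ 4,\ 5 .
\]
For a given $j$, equality determines $u$ up to a scalar. For $m=5$ and $j=0$ it
is attained by $(-1-\zeta-\zeta^2-\zeta^3,\,1,\,\zeta,\,\zeta^2,\,\zeta^3)$.

As $\sigma_j\leq1$, we have $|u_j|^2=a_{j,0}^2+a_{j,0}a_{j,1}+a_{j,1}^2$. So
each endpoint carries one leaf, except that for $m=5$ a single endpoint may
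carry two leaves in adjacent directions. By Proposition \ref{prop:quadratic},
$T$ is embedded away from its leaves.

In the exceptional case $T$ has four forks, and the path between these two
leaves bounds a disk with angle $1$ at the zero. By \eqref{eq:GB}, all four
forks are convex corners of this disk. So $T$ is a fan.

For the trees with three, four and five leaves, the cyclic sequence $(c_j)$ is
$(1,1,1)$, $(1,2,1,2)$ and $(1,2,2,1,3)$. For the fan it is $(1,2,2,2,1)$, with
$\sigma_j=1$ at the endpoint between the two entries $1$. Lemma \ref{lem:order}
applies in every case, so the cyclic order depends only on $E$. With a given
cyclic order there are $1,2,5$ planar trivalent trees with $3,4,5$ leaves, and
there are $5$ fans. By Lemma \ref{lem:unique}, each is realized at most once.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}a]
By Theorem \ref{thm:webs} there are at most
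$\binom n2+\binom n3+2\binom n4+10\binom n5$ webs. Hence \eqref{eq:dioph} holds
at every phase.

The core of $(x^n-1)dx^3$ is a regular $n$-gon \cite[Section 5.1]{KT}. For
$n\leq5$, any two vertices span a saddle connection. Any three span a tripod,
since the angles of their triangle are less than $\frac{2\pi}{3}$. The square
also carries its two Steiner trees.

For $n=5$, take the vertices $(\pm0.5,0)$, $(\pm0.809,0.951)$, $(0,1.539)$,
rounded to three decimals. There are four further webs symmetric in the vertical
axis. Their forks are as follows.
\begin{center}
\begin{tabular}{|l|l|}\hline
four leaves & $(\pm0.380,\,0.208)$\\
four leaves & $(0,\,0.289)$, $(0,\,0.484)$\\
five leaves & $(\pm0.5,\,0.773)$, $(0,\,1.061)$\\
fan & $(\pm0.145,\,0.615)$, $(\pm0.339,\,0.951)$\\ \hline
\end{tabular}
\end{center}
Each has five distinct rotations, which gives $10+10+20=40$ webs.
\end{proof}

\section{Application: spectral networks with six zeros}

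We prove Theorem \ref{thm:main}b, taking $\vartheta=0$. Call a nonzero complex
number \emph{irrational} if it is not a real multiple of an element of
$\Z[\zeta]$. This means that the tangent of its argument is not in
$\sqrt3\,\Q\cup\{\infty\}$.

\subsection{The regular hexagon}

Suppose that the core is a regular hexagon with vertices $p_j=\zeta^jp_0$ and
irrational sides. We can write $-p_0=a+b\zeta$ with $a,b>0$ and $a/b\notin\Q$.
The network contains trajectories leaving $p_j$ in the directions $\zeta^j$ and
$\zeta^{j+1}$. Two of them cross at
\[
p_0'=p_0+b=p_1+a\zeta^2 ,
\]
which lies inside the hexagon. So the network leaves $p_0'$ in the directions
$1,\zeta,\zeta^2$, and similarly at the rotated points. Now
\[
-p_0'=(a-b)+b\zeta=\zeta\,\bigl(a+(b-a)\zeta\bigr).
\]
We have therefore recovered the initial situation in a smaller hexagon, with
$(a,b)$ replaced by $(a-b,b)$ or $(a,b-a)$. This is the Euclidean algorithm. It
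does not terminate, so the network is infinite.

If the zeros are simple, the complement of the core consists of six equal
half-strips and six equal sectors. The rotation of the hexagon then extends to a
conformal automorphism of $\C$ of order six, which permutes the zeros
cyclically. Hence $\varphi=\alpha(x^6-1)dx^3$ in some affine coordinate. The
converse was recalled above.

\subsection{Periods of large webs}

From now on, assume that $n=6$ and that $\W_0(\varphi)$ is infinite. By Theorem
\ref{thm:criterion} there are infinitely many webs. By Theorem \ref{thm:webs},
all but finitely many have six endpoints. For each of these we choose a real
number representing its phase, and define $u$ after rotating by
$e^{-i\vartheta(T)}$.

If $\sigma_j=3$, then \eqref{eq:quadratic} forces $Q(u)=0$ and
$(a_{j,i})_i=(1,0,0,1)$. Then $u\in\C h$ and $u_j=0$, which contradicts
$u\neq0$. So $\sigma_j\leq2$, and $z_j$ carries at most $2|u_j|$ leaves.
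Moreover, $\sigma_j=2$ forces $a_{j,0}=a_{j,2}=1$. Hence $u_j$ has a real
direction unless $\sigma_j=1$.

Write $u=\lambda h+r$ with $\lambda=u_0\in\Z[\zeta]$. The form $Q$ is definite
on vectors whose first entry is zero, and $Q(r)\leq2$. So $r$ belongs to a
finite set. By Lemma \ref{lem:unique}, $|\lambda|\to\infty$ along any sequence
of distinct webs.

\begin{lemma}
If $|\lambda|$ is large, then $\sigma_j+c_{j-1}+c_j\leq4$ for all $j$.
\end{lemma}

\begin{proof}
Lift the directions of the leaves at $z_j$ to an interval
$[\alpha_j,\alpha_j+\sigma_j]\subset\R$. Following the outer boundary, we can
choose the lifts so that $\alpha_{j+1}+\sigma_{j+1}=\alpha_j-c_j+3$. Then
$\alpha_{j+6}=\alpha_j+6$ by \eqref{eq:turning}.

Let $\beta_j$ be the direction of $u_j$, lifted to the same interval. The
difference $\beta_{j+1}-\beta_j$ is at most $3-c_j\leq2$, and it is $1+o(1)$
modulo $6$. The six differences add up to $6$, so each is $1+o(1)$. Thus
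\[
2+o(1)=\beta_{j+1}-\beta_{j-1}\leq\alpha_{j+1}+\sigma_{j+1}-\alpha_{j-1}
=6-\sigma_j-c_{j-1}-c_j .\qedhere
\]
\end{proof}

By Lemma \ref{lem:order}, we can now use the same cuts, outside the core, and
the same flat coordinate for all webs. Put $Z_0=-\sum_j\zeta^{-j}p_j$. By
\eqref{eq:maxwell},
\begin{equation}\label{eq:cosets}
e^{i\vartheta(T)}|T|=\bar\lambda Z_0-\sum_j\bar r_jp_j .
\end{equation}
The lengths are unbounded, so $Z_0\neq0$. If $Z_0$ were not irrational, the
imaginary parts of \eqref{eq:cosets} would lie in finitely many cosets of a
discrete subgroup of $\R$. With Lemma \ref{lem:length}, this would give
\eqref{eq:dioph}. So $Z_0$ is irrational. After multiplying the coordinate by a
power of $\zeta$, we have $Z_0=a+b\zeta$ with $a,b>0$ and $a/b\notin\Q$.

\subsection{Renormalization}

By Theorem \ref{thm:criterion}, there is a sequence of distinct webs whose
phases tend to $0$. Along it, $\lambda/|\lambda|\to Z_0/|Z_0|$. So eventually
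$\sigma_j=1$ for all $j$. After rotation, there are $a_j$ leaves at $z_j$ in the
direction $\zeta^j$ and $b_j$ in the direction $\zeta^{j+1}$, where
$(a_j,b_j)/|\lambda|\to(a,b)/|Z_0|$.

By \eqref{eq:turning}, all $c_j$ equal $1$. So the outer boundary from $z_j$ to
$z_{j+1}$ has a single vertex $z_j'$, and its displacement is
\[
s_j=x_j\zeta^j+y_j\zeta^{j-1},\qquad x_j,y_j>0 .
\]
No edge leaves $z_j'$ in the direction $\zeta^{j+4}$, which points into the
outer face. The preimage of $z_j'$ therefore consists of $f$ forks of one shape,
$a_j-f$ passes in one direction and $b_{j+1}-f$ in another. By
\eqref{eq:quadratic}, $(a_j-f)(b_{j+1}-f)\leq1$. Since $a_j\neq b_{j+1}$, we get
$f=\min(a_j,b_{j+1})$.

Remove the twelve edges of the outer boundary, and their preimages in $T$. What
remains of $T$ is a tree, whose leaves are exactly the preimages of the $z_j'$.
There are two cases.
\begin{itemize}
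\item If $a>b$, it leaves $z_j'$ in the directions $\zeta^j,\zeta^{j+1}$, with
weights $a_j-b_{j+1}$ and $b_{j+1}$.
\item If $a<b$, it leaves $z_j'$ in the directions $\zeta^{j+1},\zeta^{j+2}$,
with weights $a_j$ and $b_{j+1}-a_j$.
\end{itemize}
The set of directions of $G$ at $z_j'$ determines $j$, so these six points are
distinct. Each has an outer corner of angle $5$ in the new graph. Formula
\eqref{eq:turning} holds for the new graph, and its other vertices are
unchanged, so that $\nu_v\leq1$ there. We can thus repeat the operation any
fixed number of times, if we go far enough along the sequence of webs. The two
cases alternate as in the Euclidean algorithm for $(a,b)$, so each occurs
infinitely often.

The displacement from $z_j'$ to $z_{j+1}'$ is
\begin{equation}\label{eq:renorm}
s_j'=x_{j+1}\zeta^j+(y_j-x_{j+1})\zeta^{j-1}
=(x_{j+1}-y_j)\zeta^{j+1}+y_j\zeta^j .
\end{equation}
We have $|s_j|^2=x_j^2+x_jy_j+y_j^2$ and
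$|s_j'|^2=x_{j+1}^2-x_{j+1}y_j+y_j^2$. Comparing both hexagons with the $12$-gon
$z_0z_0'z_1z_1'\cdots$ gives $A(s)-A(s')=\sum_j(x_jy_j+x_{j+1}y_j)$. Therefore
\[
Q(s')=Q(s).
\]

Now pass to the limit along the sequence of webs. Starting from
$s_j=p_{j+1}-p_j$, the recursion \eqref{eq:renorm} continues forever with
nonnegative coefficients. At each step the pair $(x,y)=(\sum x_j,\sum y_j)$
becomes $(x,y-x)$ or $(x-y,y)$, and both moves occur infinitely often. If either
coordinate had a positive limit, the other would become negative. So both tend
to zero.

Since $Q$ is preserved, $Q(s)=0$ and $s\in\C h$. As $Z_0\neq0$, the $p_j$ are
the vertices of a regular hexagon. One of its sides is parallel to $Z_0$, so its
sides are irrational.

It remains to identify this hexagon with the core. By Lemma \ref{lem:order},
every zero lies on the closed chain of saddle connections bounding the core. A
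zero $z$ occurring twice on this chain would separate the other zeros in the
core, whereas $G\setminus\{z\}$ is connected. So the chain is $z_0z_1\cdots z_5$,
and the flat coordinate maps it homeomorphically onto the boundary of the
hexagon. By the argument principle, it maps the core isometrically onto the
hexagon. This proves Theorem \ref{thm:main}b.

\section{Application: spectral networks of degree $d\geq7$}

For a polygon $\Pi$ in the Euclidean plane, let $Q(\Pi)$ be the value of $Q$ on
its sides, taken counterclockwise. Inequality \eqref{eq:iso} says that $Q$ is
negative on the core. We shall deduce Theorem \ref{thm:main}c from a statement
in plane geometry.

\begin{proposition}\label{prop:iso}
Let $\Pi$ be a strictly convex polygon with vertices in $\Z[\zeta]$ and
$Q(\Pi)<0$. Then there is a nonempty weighted graph with real edges that is
balanced except at the vertices of $\Pi$.
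\end{proposition}

Suppose that there is no such graph. Then no side or diagonal of $\Pi$ is real.
Deleting a vertex with angle $\beta$ and adjacent side lengths $\ell,\ell'$
changes $Q$ by $\frac4{\sqrt3}\ell\ell'\sin(\beta-\frac\pi3)$. By
\eqref{eq:eigen}, a polygon with $Q<0$ has at least seven vertices. So, after
deleting vertices, we may assume that all angles of $\Pi$ exceed $\frac\pi3$. We
will show that $Q(\Pi)\geq0$.

\subsection{An expanding vector field}

For a vector field $\xi$ and a real unit vector $u$, let $f_u=\xi\cdot u$ be
their scalar product. Call $\xi$ \emph{expanding} if the derivatives
$\partial_uf_u$ have a positive lower bound. For each real unit vector $\omega$,
the \emph{chamber} of $\omega$ is the open sector of angle $\frac\pi3$ bisected
by $\omega$. The outward normal of each side of $\Pi$ lies in a chamber. A
nondegenerate zero of $\xi$ is called \emph{positive} or \emph{negative}
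according to its index.

\begin{lemma}\label{lem:field}
There is a smooth expanding vector field $\xi$ on the plane, with nondegenerate
zeros, such that:
\begin{itemize}
\item $\xi(x)=Kx+O(1)$ at infinity, for some $K>0$;
\item the vertices $p_j$ of $\Pi$ are positive zeros;
\item on the two open rays leaving the ends of a side along its outward normal,
$\xi$ lies in the chamber of that normal.
\end{itemize}
\end{lemma}

\begin{proof}
Take a large lattice hexagon containing $\Pi$ in its interior. We seek vectors
$\xi(v)$ at its lattice points, with $\xi(p_j)=0$ and
$(\xi(v+u)-\xi(v))\cdot u>0$ on all unit edges. By Gordan's theorem of the
alternative, if there are none, then a nontrivial nonnegative combination of
these linear forms vanishes. Its coefficients can be chosen to be integers. They
are the weights of a graph balanced away from the $p_j$, which we have excluded.

Extend a solution affinely to each unit triangle. The result is expanding.
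Mollify it at a small scale $\epsilon$, and add
$\epsilon\sum_j\nabla(|x-p_j|^2+\epsilon^4)^{1/2}$. This is the gradient of a
convex function, so it does not decrease $\partial_uf_u$. The values at the
$p_j$ are now $O(\epsilon)$, and we make them zero by a $C^1$-small correction.
The derivative at $p_j$ is $\epsilon^{-1}\mathrm{Id}+O(1)$.

Fix a small $\epsilon$ and cut the field off away from $\Pi$. For some
$\delta>0$, it is expanding on the $2\delta$-neighbourhood of $\Pi$, and
satisfies the condition on the rays in that neighbourhood.

Add $\frac K2\nabla g$, where $g=\max(\dist(\cdot,\Pi)-\delta,0)^2$. The
function $g$ is convex, and its gradient on each of the rays is a nonnegative
multiple of the normal. Outside the $2\delta$-neighbourhood, its second
derivatives in the real directions have a positive lower bound almost
everywhere, because no side is real. For large $K$ the field is therefore
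expanding and has the three properties. They survive smoothing and a small
generic perturbation away from the $p_j$.
\end{proof}

Each of the three curves $C_u=C_{-u}=\{f_u=0\}$ meets every line of direction
$u$ exactly once. Any two of these curves meet transversally, precisely at the
zeros of $\xi$. Positive and negative zeros alternate along each curve. The
total index is $1$, so there are $k$ negative and $k+1$ positive zeros for some
$k$, and each curve begins and ends with a positive zero.

The curves form a connected plane graph with $2k+1$ vertices, $6k$ bounded edges
and six unbounded edges. It has $4k$ bounded faces. On each face, $\xi$ stays in
one chamber. The six unbounded faces correspond to the six chambers, in
counterclockwise order.

\subsection{Chords}

Traverse the boundary of each face with the face on the left. At a corner at a
negative zero $r$, the boundary goes $q,r,q'$, where $q,q'$ are positive zeros.
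We call the segment from $q$ to $q'$ the \emph{chord} of this corner. Let
$S_\omega$ be the open sector spanned by $\zeta^{-1}\omega$ and
$\zeta^{-2}\omega$.

\begin{lemma}\label{lem:corners}
At each negative zero $r$ we can call two opposite corners \emph{good}, and the
other four \emph{bad}, so that the following hold.
\begin{enumerate}[a)]
\item At a good corner with chamber $\omega$, both $r-q$ and $q'-r$ lie in
$S_\omega$.
\item Each bounded face has exactly one bad corner, and unbounded faces have
none.
\item At a bad corner with chamber $\omega$, we have
$q'-q\in-\overline{S_\omega}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take real unit vectors with $u_1+u_2+u_3=0$. The matrix
$J_{ij}=\partial_{u_j}f_{u_i}(r)$ has positive diagonal, zero row sums, and
negative principal $2\times2$ minors. So $J_{ij}$ and $J_{ji}$ are nonzero and
have the same sign. If all off-diagonal entries were negative, the minors would
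be positive. We may therefore assume $J_{12},J_{21}>0$ and $u_2=\zeta^2u_1$. The
good corners are those with chambers $\pm(u_1+u_2)$.

Consider $\omega=u_1+u_2$, the other case being the same. Use coordinates
$r+su_1+tu_2$, so that $S_\omega=\{s>0,\,t<0\}$. On the face we have
$f_{u_1},f_{u_2}>0$. Since the index is negative, the boundary arrives along
$C_{u_2}$ with $s$ increasing, and leaves along $C_{u_1}$ with $t$ decreasing.
The outgoing edge starts in $S_\omega$, because $J_{11},J_{12}>0$. It has $t<0$
and $f_{u_2}\geq0$ throughout, while $f_{u_2}<0$ on the negative $t$-axis. So it
stays in $S_\omega$. The incoming edge is treated symmetrically. This proves a).

The chords of a bounded face add up to zero, so by a) the face has a bad corner.
There are $4k$ bounded faces and $4k$ bad corners, which gives b). The chord of
a bad corner is then minus the sum of the good chords of its face, which gives
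c).
\end{proof}

If $s_1,\dots,s_l$ lie in a closed sector of angle $\frac\pi3$, then
$|\im(\bar s_is_j)|\leq\sqrt3\,s_i\cdot s_j$. Hence, with $s=\sum s_i$,
\begin{equation}\label{eq:sector}
|s|^2\geq\sum_i|s_i|^2+|A(s_1,\dots,s_l,-s)| .
\end{equation}
In particular, let $A_F$ be the signed area of the polygon formed by the chords
of a bounded face $F$, in the same units as $A$. Then
\begin{equation}\label{eq:face}
|\text{bad chord}|^2\geq\sum|\text{good chord}|^2+A_F .
\end{equation}
At a negative zero there is an inequality in the opposite direction.

\begin{lemma}\label{lem:saddle}
Let $A_r$ be the signed area of the hexagon through the six neighbours of a
negative zero $r$, in the counterclockwise order of the edges. The chords at $r$
satisfy
\begin{equation}\label{eq:saddle}
\sum|\text{\rm good chord}|^2\geq\sum|\text{\rm bad chord}|^2+A_r .
\end{equation}
\end{lemma}

\begin{proof}
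Put $r=0$, and let $[q,q']$ be the signed area of the triangle $0,q,q'$. Let
$q_+,q_0,q_-$ be the three neighbours met counterclockwise after a good corner
with chamber $\omega$. Apply \eqref{eq:sector} to each good chord, split at $r$.
It then suffices to prove, for each of the two such triples, that
\begin{equation}\label{eq:half}
|q_+|^2+|q_-|^2\geq|q_+-q_0|^2+|q_--q_0|^2+[q_+,q_0]+[q_0,q_-] .
\end{equation}

Let $e$ and $e'=\zeta e$ be the unit vectors spanning $-S_\omega$. By Lemma
\ref{lem:corners}a, both $q_+$ and $q_-$ lie in this sector. As we go
counterclockwise around a negative zero, the chambers rotate clockwise. By Lemma
\ref{lem:corners}c, the vector $q_+-q_0$ is therefore a nonnegative combination
of $e$ and $e-e'$, and $q_--q_0$ is one of $e'$ and $e'-e$.

Write $q_0=xe+ye'$ and $q_+=x'e+y'e'$. Then $0\leq y'\leq y$ and
$x'+y'\geq x+y$. The same argument for $q_-$ gives $x\geq0$. Since
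$[q_+,q_0]=x'y-y'x$, we find
\[
|q_+|^2-|q_+-q_0|^2-[q_+,q_0]=2x(x'+y')+2yy'-|q_0|^2\geq2x(x+y)-|q_0|^2 .
\]
Symmetrically, the terms involving $q_-$ give at least $2y(x+y)-|q_0|^2$. As
$|q_0|^2=x^2+xy+y^2$, the two bounds add up to $2xy\geq0$. This proves
\eqref{eq:half}.
\end{proof}

\subsection{The isoperimetric inequality}

\begin{proof}[Proof of Proposition \ref{prop:iso}]
Let $\Pi'$ be the closed polygon formed by the chords of the unbounded faces,
with their orientations reversed. Add \eqref{eq:face} over all bounded faces and
\eqref{eq:saddle} over all negative zeros. The squared length of each chord of a
bounded face appears once on each side. The sides of the hexagons are the
reversed chords, so by the shoelace formula the areas add up to the signed area
of $\Pi'$. We obtain $Q(\Pi')\geq0$.

The polygon $\Pi'$ consists of six successive paths, one for each unbounded
face. The steps of the path for the chamber $\omega$ lie in $-S_\omega$. Suppose
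that the outward normal of $[p_j,p_{j+1}]$ lies in this chamber. By Lemma
\ref{lem:field}, both $p_j$ and $p_{j+1}$ lie on that path. They occur in this
order, because $p_{j+1}-p_j\in-S_\omega$.

The exterior angles of $\Pi$ are less than $\frac{2\pi}3$. So, between the
occurrences of $p_j$ as an end of its two sides, $\Pi'$ uses steps from at most
three consecutive open sectors. These steps lie in an open half-plane and add up
to zero, so there are none.

Thus $\Pi'$ is obtained from $\Pi$ by replacing each side by a path whose steps
lie in one sector. By \eqref{eq:sector}, $Q(\Pi)\geq Q(\Pi')\geq0$. This is the
required contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}c]
The hypothesis is invariant under rotation, so consider the phase $0$. The
periods of $n-1$ sides of the core are local coordinates on the stratum, modulo
affine changes of variable \cite[Section 2]{BCGGM}. Hence there are
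differentials arbitrarily close to $\varphi$ whose core is a strictly convex
polygon with $Q<0$ and vertices in $\Q(\zeta)$.

After scaling, Proposition \ref{prop:iso} gives a graph balanced away from the
vertices of such a polygon. It lies in the polygon, by the argument of Lemma
\ref{lem:length}a. By Lemma \ref{lem:extract}, the differential has a real web.

So condition iii) of Theorem \ref{thm:criterion}b fails at every phase. The
failure of ii) says that the degenerate phases are dense. The failure of i) says
that every nondegenerate network is infinite. There are countably many
degenerate phases by Lemma \ref{lem:unique}.

Finally, the core of $(x^d-1)dx^3$ is a regular $d$-gon. If its sides have
length $\ell$, then $Q=d\ell^2\bigl(1-\frac1{\sqrt3}\cot\frac\pi d\bigr)$, which
is negative exactly when $d\geq7$. The hypotheses of the theorem are open
conditions on $\varphi$.
\end{proof}

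\end{document}
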